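\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof of the characterization of polynomial processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
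Cuchiero, Keller-Ressel and Teichmann showed that, for even $m\geq 2$, a Markov process is $m$-polynomial if and only if its extended generator preserves the polynomials of each degree up to $m$. We give a short proof, which applies Doob's inequality once, to the polynomials of degree one after their drift has been removed by a matrix exponential. The same estimate yields their criterion for arbitrary $m\geq2$, without the Burkholder--Davis--Gundy inequality. One of the two alternative hypotheses of that criterion has to be integrated over time. We show by an example that this correction is needed, and that the corrected hypothesis is also necessary.

\medskip\noindent\textbf{JEL Classification} C02, G12
\end{abstract}

\section{Introduction}

Many models in mathematical finance owe their tractability to the fact that polynomial claims can be priced without knowing the law of the underlying. If $X$ is the Markovian factor process, $\G$ its extended generator and $f$ a polynomial of degree at most $m$, the price is
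\begin{equation}\label{eq:moment}
\E_x[f(X_T)]=(e^{T\G}f)(x),
\end{equation}
where $\G$ acts as a matrix on a finite dimensional space of polynomials. This is the theory of $m$-polynomial processes of Cuchiero, Keller-Ressel and Teichmann~\cite{CKT}. Formally, \eqref{eq:moment} is linear algebra. The difficulty is that the generator only supplies local martingales, and one has to show that they are true martingales. The existing arguments deal with three situations:
\begin{enumerate}
\item The generator preserves the polynomials of every degree.
\item It does so up to an even degree $m\geq2$, and no higher moments are available.
\item The degree $m\geq2$ is arbitrary, and the $m$th absolute moment of the jumps is controlled.
\end{enumerate}

In the first situation, Gronwall's lemma bounds all moments, and these control the quadratic variations of the local martingales (see Filipovi\'c and Larsson~\cite[Theorem~2.5]{FL20}, and \cite{FL16} for diffusions). This uses polynomials of higher degree than $f$, so it does not reach the other two situations.

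The second situation is the main characterization theorem, \cite[Theorem~2.10]{CKT}, and the original proof is the only one we know. It bounds the $m$th moment by the lemmas of Gronwall and Fatou. It then estimates the local martingales of degree $k<m$ in $L^{m/k}$ by Doob's inequality, and reaches degree $m$ by squaring the monomials of degree $m/2$. Finally, a lemma on the Kolmogorov backward equation leads to \eqref{eq:moment}.

The third situation is \cite[Theorem~2.15]{CKT}. Squaring is impossible for odd $m$, and a separate maximal inequality \cite[Lemma~2.17]{CKT} is proved. It rests on the Burkholder--Davis--Gundy inequality and on estimates from \cite{JKMP} for powers of the quadratic variation of the jumps.

In this article both theorems are derived from one short estimate, Lemma~\ref{lem:max}. To see the idea, let
\[
dX_t=(\alpha+\beta X_t)\,dt+X_{t-}\,dL_t,
\]
where $L$ is a centered L\'evy process with a finite fourth moment, and take $m=4$. The vector $U=(1,X)^\top$ has a linear drift $BU$, so $Z_t=e^{-tB}U_t$ is a local martingale. On a bounded time interval, $|Z_t|^4$ is comparable, \emph{from above and from below}, to $V(X_t)=(1+X_t^2)^2$. The inequality $\G V\leq\lambda V$ bounds the expectation of $V(X)$ at stopping times. Doob's inequality for $Z$ turns this into a bound for the running supremum of $V(X)$, which dominates all polynomials of degree at most four at once. Thus no intermediate degrees, no squaring and no quadratic variations occur. The same matrix exponential also gives \eqref{eq:moment} directly, without the backward equation.

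The ingredients are not new. A Lyapunov function of degree $m$ and Doob's inequality both appear in \cite{CKT}. Exponential weights are classical (see, e.g., \cite[Lemma~4.3.2]{EK} and \cite{Kh}), and so are martingales that are polynomial in the state (see, e.g., \cite{Sz}). The function $(1+|x|^2)^{m/2}$ is a familiar Lyapunov function for jump-diffusions (compare \cite{ZG}), and the role of affine drift is emphasized in \cite{BDK}. Our contribution is to apply Doob's inequality in degree one, with the drift removed, so that the remaining steps of the earlier proofs can be dropped.

We depart from \cite{CKT} in one point. One of the two alternative hypotheses of \cite[Theorem~2.15]{CKT} asks that a certain expectation be finite for almost every $t$, whereas the proof there uses that its integral over bounded time intervals is finite. Read literally, this alternative is not sufficient. We prove the theorem with the integrated hypothesis, which covers every case in which the conclusion is true.

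Section~\ref{sec:poly} contains the definitions and the proofs. Section~\ref{sec:examples} gives two examples, including the counterexample just mentioned, and Section~\ref{sec:appl} records a pricing formula that needs no Markov property.

\section{Polynomial Processes}\label{sec:poly}

We work in the setting of \cite{CKT}. The state space is a closed set $S\subseteq\R^n$ together with a cemetery $\Delta$, and functions on $S$ are extended by $f(\Delta)=0$. The process $X$ is time-homogeneous and Markov with respect to a right-continuous filtration $(\F_t)$, with laws $\PP_x$ and semigroup $P_tf(x)=\E_x[f(X_t)]$. Its paths are c\`adl\`ag and stay in $\Delta$ from the lifetime $T_\Delta$ on. In particular, $f(X)$ is right-continuous whenever $f$ is continuous on $S$. The starting point $\Delta$ is trivial, so we always take $x\in S$.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $C$ for constants that may change from line to line. Doob's inequality is used in the following form (see \cite[Theorem~II.1.7]{RY}): if $Z$ is a right-continuous $\R^d$-valued martingale and $p>1$, then
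\begin{equation}\label{eq:doob}
\E\Big[\sup_{t\leq T}|Z_t|^p\Big]\leq\Big(\frac{p}{p-1}\Big)^p\,\E\big[|Z_T|^p\big].
\end{equation}

\subsection{Definition and characterization of polynomial processes}

Let $\Pol_k$ be the space of restrictions to $S$ of polynomials of degree at most $k$. Let $f_0=1_S$, and let $f_1,\dots,f_n$ be the coordinate functions on $S$.

\begin{definition}
The process $X$ is \emph{$m$-polynomial} if, for all $k\leq m$, $f\in\Pol_k$, $x\in S$ and $t\geq0$, we have $P_t|f|(x)<\infty$ and $P_tf\in\Pol_k$, and $P_tf(x)\to f(x)$ as $t\downarrow0$.
\end{definition}

Let $U$ be a right-continuous adapted $\R^d$-valued process with deterministic $U_0$. We say that $U$ \emph{has drift} $D$ if $D$ is progressively measurable with locally integrable paths and
\[
M_t=U_t-U_0-\int_0^tD_s\,ds
\]
is a local martingale. We call $M$ the \emph{martingale part} of $U$. A function $f$ belongs to the domain of the \emph{extended generator} $\G$ if there is a function $\G f$ such that $f(X)$ has drift $\G f(X)$ under every $\PP_x$. The martingale part is then denoted by $M^f$.

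\begin{condition}\label{cond:G}
The space $\Pol_m$ is contained in the domain of $\G$, and $\G(\Pol_k)\subseteq\Pol_k$ for all $k\leq m$.
\end{condition}

Under this condition $\G$ is an unambiguous linear map on $\Pol_m$. Indeed, if $h\in\Pol_m$ and $\int_0^\cdot h(X_s)\,ds$ is a $\PP_x$-local martingale, then it vanishes, being continuous and of finite variation, and right-continuity gives $h(x)=0$.

\begin{lemma}\label{lem:product}
Let $U$ have drift $D$ and martingale part $M$, and let $\Phi:\R_+\to\R^{d\times d}$ be continuously differentiable. Then $\Phi U$ has drift $\Phi'U+\Phi D$. Its martingale part is a true martingale if $M$ is.
\end{lemma}

\begin{proof}
The ordinary product rule, applied to $\Phi(U-M)$, gives
\[
\Phi(t)U_t-\Phi(0)U_0-\int_0^t(\Phi'U+\Phi D)_s\,ds=\Phi(t)M_t-\int_0^t\Phi'(s)M_s\,ds=:N_t .
\]
If $M$ is a martingale, Fubini's theorem yields $\E[N_t-N_r\mid\F_r]=\big(\Phi(t)-\Phi(r)-\int_r^t\Phi'(s)\,ds\big)M_r=0$ for $r\leq t$. Stopping $M$ stops $N$ at the same time, so the local case follows.
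\end{proof}

Taking $\Phi(t)=e^{\mp tB}$ for a matrix $B$, we obtain
\begin{equation}\label{eq:linear}
U\text{ has drift }BU\quad\Longleftrightarrow\quad e^{-tB}U_t\text{ is a local martingale},
\end{equation}
and the martingale part of $U$ is a true martingale exactly when $e^{-tB}U_t$ is one. This already proves the preliminary characterization \cite[Theorem~2.7]{CKT}.

\begin{theorem}\label{th:true}
For $m\geq0$ the following are equivalent:
\begin{itemize}
\item[(i)] $X$ is $m$-polynomial.
\item[(ii)] For each $k\leq m$, the restriction of $(P_t)$ to $\Pol_k$ is the exponential of a linear map on $\Pol_k$.
\item[(iii)] Condition~\ref{cond:G} holds, and $M^f$ is a true $\PP_x$-martingale for all $f\in\Pol_m$ and $x\in S$.
\end{itemize}
In this case $P_t=e^{t\G}$ on $\Pol_m$.
\end{theorem}

\begin{proof}
On a finite dimensional space, the semigroups that are continuous at $0$ are precisely the exponentials (see \cite[Section~I.2]{EN}). Since point evaluations span the dual of $\Pol_k$, this shows (i)~$\Leftrightarrow$~(ii).

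Now let $H$ be a column vector whose entries form a basis of $\Pol_k$, and let $A$ be a matrix. If $P_tH=e^{tA}H$ for all $t$, then $e^{-tA}H(X_t)$ is a martingale under every $\PP_x$, by the Markov property. The converse follows by taking expectations. By \eqref{eq:linear}, this martingale property says that $\G H=AH$ and that the martingale part of $H(X)$ is a true martingale. Hence (ii)~$\Leftrightarrow$~(iii).
\end{proof}

The next lemma is the only estimate needed to dispense with the martingale assumption in~(iii).

\begin{lemma}\label{lem:max}
Let $p>1$. Suppose that $U$ has drift $BU$ for a matrix $B$, and that $|U|^p$ has a drift $D\leq\lambda|U|^p+g$, where $\lambda\geq0$ is a constant and $g\geq0$ is a progressively measurable process. Then
\[
\E\Big[\sup_{t\leq T}|U_t|^p\Big]\leq\Big(\frac{p}{p-1}\Big)^pe^{(\lambda+2p\|B\|)T}\Big(|U_0|^p+\E\int_0^Tg_t\,dt\Big).
\]
\end{lemma}

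\begin{proof}
By Lemma~\ref{lem:product}, both
\[
Z_t=e^{-tB}U_t\qquad\text{and}\qquad N_t=e^{-\lambda t}|U_t|^p-\int_0^te^{-\lambda s}\big(D_s-\lambda|U_s|^p\big)\,ds
\]
are local martingales. Let $\tau_j\uparrow\infty$ localize both, and put $\sigma=\tau_j\wedge T$. Since $e^{-\lambda T}|U_\sigma|^p\leq N_\sigma+\int_0^Tg_t\,dt$ and $\E[N_\sigma]=|U_0|^p$, we have
\[
\E\big[|U_\sigma|^p\big]\leq e^{\lambda T}\Big(|U_0|^p+\E\int_0^Tg_t\,dt\Big).
\]
For $t\leq T$, each of $|U_t|$ and $|Z_t|$ is at most $e^{\|B\|T}$ times the other. Thus \eqref{eq:doob}, applied to $Z$ stopped at $\sigma$, gives
\[
\E\Big[\sup_{t\leq\sigma}|U_t|^p\Big]\leq\Big(\frac{p}{p-1}\Big)^pe^{2p\|B\|T}\,\E\big[|U_\sigma|^p\big].
\]
Combine the two bounds and let $j\to\infty$.
\end{proof}

We apply the lemma with
\[
F=(f_0,f_1,\dots,f_n)^\top,\qquad V=|F|^m,
\]
so that $V(x)=(1+|x|^2)^{m/2}$ on $S$. Every $f\in\Pol_m$ is bounded in modulus by a multiple of $V$. Here is the main theorem, \cite[Theorem~2.10]{CKT}.

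\begin{theorem}\label{th:even}
Let $m\geq2$ be even. Then $X$ is $m$-polynomial if and only if Condition~\ref{cond:G} holds.
\end{theorem}

\begin{proof}
Necessity is contained in Theorem~\ref{th:true}. Assume Condition~\ref{cond:G}. The entries of $F$ span $\Pol_1$, so $\G F=BF$ for some matrix $B$. As $m$ is even, $V$ and hence $\G V$ lie in $\Pol_m$, so $\G V\leq\lambda V$ for some $\lambda\geq0$. Lemma~\ref{lem:max} with $U=F(X)$, $p=m$ and $g=0$ gives
\begin{equation}\label{eq:sup}
\E_x\Big[\sup_{t\leq T}V(X_t)\Big]<\infty\qquad\text{for all }x\in S,\ T\geq0.
\end{equation}
For $f\in\Pol_m$ we have $\sup_{t\leq T}|M^f_t|\leq C(1+T)\sup_{t\leq T}V(X_t)$. By dominated convergence $M^f$ is a true martingale, and Theorem~\ref{th:true} applies.
\end{proof}

\begin{remark}
The restriction $m>1$ enters through Doob's inequality, and the theorem fails for $m=1$ because of the inverse Bessel process (see \cite[Remark~2.11]{CKT}). The parity of $m$ was used only to obtain an upper bound for the drift of $V(X)$.
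\end{remark}

\subsection{Polynomial processes and semimartingales}

For arbitrary $m\geq2$, such a bound comes from It\^o's formula. Put $Y=(f_1(X),\dots,f_n(X))^\top$, which equals $X$ before $T_\Delta$ and $0$ from then on. The following are the structural assumptions of \cite[Theorem~2.15]{CKT}. We use multi-index notation.

\begin{condition}\label{cond:char}
There is $\gamma\geq0$ with $\PP_x[t<T_\Delta]=e^{-\gamma t}$ for all $x\in S$ and $t\geq0$. Under every $\PP_x$, the process $Y$ is a special semimartingale with characteristics
\[
\int_0^tb(X_s)\,ds,\qquad\int_0^tc(X_s)\,ds,\qquad K(X_t,d\xi)\,dt
\]
relative to $\chi(\xi)=\xi$, where $b$, $c$ and $K$ vanish at $\Delta$. Moreover $b_i\in\Pol_1$, and there are $a_{ij}\in\Pol_2$ and $q_{\mathbf l}\in\Pol_{|\mathbf l|}$, for $3\leq|\mathbf l|\leq m$, such that
\[
c_{ij}(X_t)+\int\xi_i\xi_j\,K(X_t,d\xi)=a_{ij}(X_t),\qquad\int\xi^{\mathbf l}K(X_t,d\xi)=q_{\mathbf l}(X_t).
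\]
\end{condition}

These identities, and all relations between drifts below, need only hold $dt\otimes\PP_x$-almost everywhere. We set
\[
\kappa(x)=\int|\xi|^mK(x,d\xi).
\]

\begin{proposition}\label{prop:ito}
Let $m\geq2$. Assume Condition~\ref{cond:char}, and that $\kappa(X)$ has locally integrable paths $\PP_x$-a.s.\ for all $x$. Then Condition~\ref{cond:G} holds, and $V(X)$ has a drift bounded above by $C\,(V(X)+\kappa(X))$.
\end{proposition}

\begin{proof}
Let $\psi(y)=1+|y|^{m-2}$, and let $\varphi\in C^2(\R^n)$ satisfy $\|\nabla^2\varphi\|\leq C\psi$. By Taylor's formula, the remainder $R(y,\xi)=\varphi(y+\xi)-\varphi(y)-\nabla\varphi(y)^\top\xi$ obeys
\begin{equation}\label{eq:taylor}
|R(y,\xi)|\leq C\big(\psi(y)|\xi|^2+|\xi|^m\big).
\end{equation}
Hence $\int|R(Y_t,\xi)|\,K(X_t,d\xi)\leq C\big(\psi(Y_t)\tr a(X_t)+\kappa(X_t)\big)$, which is locally integrable in $t$. The sum of the jump remainders in It\^o's formula therefore differs from its compensator by a local martingale (see \cite[Theorem~I.4.57 and Proposition~II.1.28]{JS}). Thus $\varphi(Y)$ has drift $\LL\varphi(X)$, where $\LL\varphi(\Delta)=0$ and, on $S$,
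\[
\LL\varphi=b^\top\nabla\varphi+\tfrac12\tr(c\,\nabla^2\varphi)+\int R(\cdot,\xi)\,K(\cdot,d\xi).
\]

If $\varphi$ is a monomial of degree $k\in\{1,\dots,m\}$, then $\varphi(Y)=\varphi(X)$. Expanding $R$ shows that along $X$ the function $\LL\varphi$ agrees with
\[
b^\top\nabla\varphi+\tfrac12\tr(a\,\nabla^2\varphi)+\sum_{3\leq|\mathbf l|\leq k}\frac{q_{\mathbf l}\,\partial^{\mathbf l}\varphi}{\mathbf l!}\ \in\ \Pol_k .
\]
In degree zero we have $P_tf_0=e^{-\gamma t}f_0$. So $e^{\gamma t}f_0(X_t)$ is a martingale, and $\G f_0=-\gamma f_0$ by \eqref{eq:linear}. This proves Condition~\ref{cond:G}.

Finally take $\varphi(y)=(1+|y|^2)^{m/2}$. Then $V(X)=\varphi(Y)+f_0(X)-1$ has drift $(\LL\varphi-\gamma f_0)(X)$. Since $c$ is positive semidefinite and $|\nabla\varphi(y)|\leq C(1+|y|^{m-1})$, the bound \eqref{eq:taylor} gives, along $X$,
\[
\LL\varphi\leq|b|\,|\nabla\varphi|+C(\psi\tr a+\kappa)\leq C(V+\kappa).\qedhere
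\]
\end{proof}

\begin{theorem}\label{th:all}
Let $m\geq2$ and assume Condition~\ref{cond:char}. Then $X$ is $m$-polynomial if either
\begin{equation}\label{eq:growth}
\kappa(X_t)\leq C(1+|Y_t|^m)\qquad\text{for all }t\geq0,
\end{equation}
or
\begin{equation}\label{eq:integrated}
\int_0^T\E_x[\kappa(X_t)]\,dt<\infty\qquad\text{for all }x\in S,\ T\geq0.
\end{equation}
\end{theorem}

\begin{proof}
In both cases Proposition~\ref{prop:ito} applies. Use Lemma~\ref{lem:max} with $U=F(X)$ and $p=m$. Under \eqref{eq:growth} we have $\kappa(X)\leq CV(X)$ and take $g=0$. Under \eqref{eq:integrated} we take $g=C\kappa(X)$. This gives \eqref{eq:sup}, and the proof ends like that of Theorem~\ref{th:even}.
\end{proof}

\begin{remark}\label{rem:all}
\begin{itemize}
\item[(i)] In \cite[Theorem~2.15]{CKT} the structural assumptions may also be phrased through the generator. After collecting the terms containing $\gamma$, they then read $\G\varphi=\LL\varphi-\gamma\varphi(0)f_0$ for all $C^2$ functions $\varphi$ that grow, with their first two derivatives, at most like $|x|^m$. This supplies the drifts that we obtained from It\^o's formula, and the rest of the proof is unchanged.

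\item[(ii)] In place of \eqref{eq:integrated}, the statement in \cite{CKT} only requires
\begin{equation}\label{eq:literal}
\E_x[\kappa(X_t)]<\infty\qquad\text{for almost all }t\geq0.
\end{equation}
Example~\ref{ex:counter} shows that this is not enough.

\item[(iii)] Nothing is lost by assuming \eqref{eq:integrated}: under Condition~\ref{cond:char} it is necessary for $X$ to be $m$-polynomial. Indeed, if $X$ is $m$-polynomial, then $e^{-tB}F(X_t)$ is a true martingale with values in $L^m$, by Theorem~\ref{th:true} and \eqref{eq:linear}. By \eqref{eq:doob}, the suprema over $[0,T]$ of $|Y|$, and hence of the modulus of its martingale part $M$, lie in $L^m$. Therefore
\[
\int_0^T\E_x[\kappa(X_t)]\,dt=\E_x\sum_{t\leq T}|M_t-M_{t-}|^m\leq\E_x\big[(\tr[M,M]_T)^{m/2}\big]\leq C\,\E_x\Big[\sup_{t\leq T}|M_t|^m\Big]<\infty .
\]
The step from the quadratic variation to the supremum is the Burkholder--Davis--Gundy inequality, which is used only in this side remark.
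\end{itemize}
\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}[A L\'evy driven equation with finitely many moments]
Let $m\geq2$, and let $L$ be a centered real L\'evy process with Gaussian variance $\sigma^2$ and L\'evy measure $\mu$, where $\int|y|^m\mu(dy)<\infty$. The solution of $dX_t=(\alpha+\beta X_t)\,dt+X_{t-}\,dL_t$ satisfies Condition~\ref{cond:char} with $\gamma=0$ and
\[
b(x)=\alpha+\beta x,\qquad a(x)=x^2\Big(\sigma^2+\int y^2\mu(dy)\Big),\qquad q_l(x)=x^l\int y^l\mu(dy).
\]
Since $\kappa(x)=|x|^m\int|y|^m\mu(dy)$, condition \eqref{eq:growth} holds and $X$ is $m$-polynomial (compare \cite[Section~3]{CKT}). The measure $\mu$ need not have any moment of order greater than $m$, so arguments through polynomials of higher degree are unavailable here.
\end{example}

\begin{example}[Infinite third moments]\label{ex:counter}
Let $m=3$ and $S=\R_+\times\R^2$, with points $x=(u,w,z)$. Define the locally bounded function
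\[
r(u,w)=\begin{cases}(1+w^2)e^{w^2/2},&u<1,\\ 1,&u\geq1.\end{cases}
\]
Let $W$ be a Brownian motion, and let $\Pi$ be an independent Poisson random measure on $\R_+\times[0,1]\times\{-1,1\}$ with intensity $ds\,d\theta\,\frac12(\delta_{-1}+\delta_1)(d\varepsilon)$. With $\rho_s=r(u+s,w+W_s)\geq1$, put
\[
X_t=(u+t,\ w+W_t,\ z+J_t),\qquad J_t=\int_{\{0<s\leq t\}}\varepsilon\rho_s1_{\{\theta\leq\rho_s^{-2}\}}\,\Pi(ds,d\theta,d\varepsilon).
\]
Thus $J$ jumps by $\pm\rho_s$ at total rate $\rho_s^{-2}$. As $(W,\Pi)$ has independent and stationary increments, $X$ is a time-homogeneous Markov process. Condition~\ref{cond:char} holds with
\[
\gamma=0,\qquad b=(1,0,0)^\top,\qquad a=\operatorname{diag}(0,1,1),\qquad q_{\mathbf l}=0,
\]
and $\kappa(x)=r(u,w)$. Since $r$ is locally bounded, Condition~\ref{cond:G} holds by Proposition~\ref{prop:ito}, and It\^o's formula also gives the generator formulation of Remark~\ref{rem:all}~(i).

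Condition \eqref{eq:literal} is satisfied for every $x$ and every $t$. Indeed, either $u+t\geq1$ and $\kappa(X_t)=1$, or $t<1$ and $r(u+t,w+W_t)$ is integrable because $W_t$ has variance less than one.

Now start at the origin. A Gaussian integral gives $\E_0[\rho_s]=(1-s)^{-3/2}$ for $s<1$. Given $W$, the jump times of $J$ form a Poisson process of rate $\rho_s^{-2}\leq1$. Keeping only the event that there is exactly one jump in $[0,1]$, we find
\[
\E_0\big[|J_1|^3\big]\geq e^{-1}\,\E_0\int_0^1\rho_s^3\,\rho_s^{-2}\,ds=e^{-1}\int_0^1(1-s)^{-3/2}\,ds=\infty .
\]
Hence $X$ is not $3$-polynomial. So \eqref{eq:literal} cannot replace \eqref{eq:integrated}, and Theorem~\ref{th:even} is false for $m=3$.
\end{example}

\section{Applications}\label{sec:appl}

The sufficiency part of Theorem~\ref{th:even} used neither the Markov property nor the invariance of the spaces $\Pol_k$ for $1<k<m$ to obtain true martingales. It therefore prices polynomial claims in every solution of the local martingale problem. The result is a finite-degree counterpart of \cite[Theorem~2.5]{FL20}.

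\begin{corollary}
Let $m\geq2$ be even, and let $\G$ be a linear map on $\Pol_m$ with $\G(\Pol_1)\subseteq\Pol_1$. Let $X$ be a c\`adl\`ag adapted $S$-valued process with deterministic $X_0$, such that $f(X)$ has drift $\G f(X)$ for all $f\in\Pol_m$. Then $\sup_{t\leq T}|X_t|\in L^m$ and
\[
\E[f(X_T)\mid\F_t]=\big(e^{(T-t)\G}f\big)(X_t),\qquad t\leq T,\quad f\in\Pol_m.
\]
\end{corollary}

\begin{proof}
Let $H$ be a vector of basis elements of $\Pol_m$, and write $\G H=AH$. As in the proof of Theorem~\ref{th:even}, we obtain \eqref{eq:sup}, and the martingale part of $H(X)$ is a true martingale. By \eqref{eq:linear}, so is $e^{-tA}H(X_t)$. Hence $\E[H(X_T)\mid\F_t]=e^{(T-t)A}H(X_t)$.
\end{proof}

\end{document}
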